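\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Db}{\mathsf{D}^b}
\newcommand{\Dsg}{\mathsf{D}_{\mathrm{sg}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\oT}{\overline{\mathcal{T}}}
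\newcommand{\oF}{\overline{\mathcal{F}}}
\newcommand{\sEnd}{\mathcal{E}\!\mathit{nd}}
\newcommand{\sHom}{\mathcal{H}\!\mathit{om}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\length}{length}
\let\mod\relax
\DeclareMathOperator{\mod}{\mathsf{mod}}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\fl}{\mathsf{fl}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\cone}{\mathsf{cone}}
\DeclareMathOperator{\SFan}{\mathsf{SFan}}
\DeclareMathOperator{\MM}{\mathsf{MM}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{introprop}[introthm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
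\newtheorem{example}[theorem]{Example}

\title{Stability outside the silting fan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Garderen described the semistable modules of an algebra over a complete local ring for stability conditions in the silting fan. Assuming that the residue field is algebraically closed, we prove a trichotomy covering all integral stability conditions. The silting fan is exactly where the number of stable modules is finite. At the other tame parameters the stable modules form finitely many rational curves and points, and the semistable category is covered by module categories of algebras whose closed fibre has Gelfand--Kirillov dimension one. At a wild parameter the dimensions of the moduli spaces grow quadratically. For noncommutative minimal models of compound Du Val singularities, isolated or not, we identify the semistable category at every real parameter. Among Gorenstein threefold singularities with a noncommutative crepant resolution, the compound Du Val singularities are characterised by the absence of wild parameters.
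\end{abstract}

\maketitle

\section{Introduction}

A King stability condition $\theta$ on an algebra singles out an abelian category $\cS_\theta$ of semistable modules. Its simple objects are the points of the moduli spaces of stable modules, and its extensions record how these modules deform.

For finite dimensional algebras this category is understood when $\theta$ lies in the fan spanned by the 2-term silting complexes \cite{Asai,BST,Yur}. Van Garderen \cite{vG} extended the description to module finite algebras over a complete local ring. He deduced that, for a noncommutative minimal model of an isolated compound Du Val (cDV) singularity and $\theta$ in the fan, $\cS_\theta$ is the module category of a quotient of another noncommutative minimal model. The fan leaves out important parameters, however. For a cDV singularity it omits the hyperplane on which the geometric minimal models appear as moduli spaces \cite{Wem}, and for a wild algebra it can omit an open set.

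Less is known outside the fan. Asai \cite{Asai} proved that $\cS_\theta\neq0$ for every integral $\theta$ which is not in a chamber. Derksen--Fei \cite{DF} divided integral parameters into real, tame and wild ones using general 2-term complexes, and Fei \cite{Fei} and Asai--Iyama \cite{AI} showed that such complexes detect semistability. The relation between these notions and infinite families of stable modules is the subject of Brauer--Thrall type questions, see \cite{Pf}. On the geometric side, Shimpi \cite{Shimpi} classified all torsion classes and semistable objects for the algebra of a flopping contraction. Tomonaga \cite{Tom} related the chambers to tilting bundles and computed wall categories in type $A$.

Here we determine the behaviour of $\cS_\theta$ at every integral parameter, with no restriction on the representation type. The general results are in Section \ref{sec:general}. Section \ref{sec:cdv} treats cDV singularities, where the answer is geometric and covers all real parameters.

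\subsection{Stability over a complete local ring}

Let $(R,\m)$ be a complete local Noetherian commutative ring with algebraically closed residue field, and let $\Lambda$ be a module finite $R$-algebra with $n$ simple modules. If $\theta$ lies in the strict cone of a 2-term presilting complex $T'$ with Bongartz completion $T$, then \cite[Proposition 2.14, Theorem 2.15]{vG} state that there are $n-|T'|$ stable modules and that
\begin{equation}\label{eq:vG}
  \cS_\theta\simeq\fl\End(T)/(e),
\end{equation}
where $e$ is the idempotent of $T'$. Our first observation is that the cone and the number $n-|T'|$ have analogues for every integral parameter.

\begin{introprop}[Proposition \ref{prop:cone}]
For each $\theta\in\K_0(\proj\Lambda)$ there is a part $\theta_1,\ldots,\theta_r$ of a basis such that $\theta\in\sum_i\R_{>0}\theta_i$, the semistable category is constant on this cone, and the classes of the $\theta$-stable modules generate the lattice $\bigcap_i\ker\theta_i$ of rank $n-r$.
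\end{introprop}

For hereditary and for E-tame algebras, such cones were obtained from canonical decompositions in \cite{AI}. Following \cite{DF,AI}, call $\theta\in\K_0(\proj\Lambda)$ \emph{tame} if there are 2-term complexes of projectives $U,U'$ of class $\theta$ with $\Hom(U,U'[1])=0$, and \emph{wild} otherwise. The integral points of the silting fan $\SFan\Lambda$ are those for which one can take $U=U'$. We write $\Lambda_U$ for the universal localisation inverting the differential of $U$, and $\cM^s(\alpha)$ for the moduli space of $\theta$-stable modules of class $\alpha$ and length $|\alpha|$. The main theorem is the following.

\begin{introthm}[Theorem \ref{thm:main}]\label{intro:main}
Let $\theta\in\K_0(\proj\Lambda)$.
\begin{enumerate}
\item There are finitely many $\theta$-stable modules if and only if $\theta\in\SFan\Lambda$.
\item If $\theta$ is tame, then the $\theta$-stable modules of all classes together form at most $n-1$ rational curves and finitely many further points. Moreover
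\[
  \cS_\theta=\bigcup_U\fl\Lambda_U
\]
for a set of 2-term complexes $U$ of class $\theta$, where each $\fl\Lambda_U$ is a Serre subcategory omitting only finitely many stable modules, and $\Lambda_U/\m\Lambda_U$ has Gelfand--Kirillov dimension at most one.
\item If $\theta$ is wild, then there is $\varepsilon>0$ such that $\dim\cM^s(\alpha)\geq\varepsilon|\alpha|^2$ for infinitely many $\alpha$.
\end{enumerate}
\end{introthm}

Part (1) shows that the fan is the exact range of integral parameters for which an equivalence like \eqref{eq:vG} exists. Part (2) extends \eqref{eq:vG} to the tame parameters, and part (3) shows that no description of this kind extends further. In particular, a single two-dimensional family of $\theta$-stable modules, or a single curve of them with positive geometric genus, forces quadratic growth at the same $\theta$. The statement resembles Drozd's theorem \cite{Drozd}, but it concerns one stability condition at a time, and $\cS_\theta$ may have wild representation type in all three cases.

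The proof views $\cS_\theta$ as the category of torsion sheaves on a noncommutative curve with $r$ components, an idea familiar from the theory of separating tubular families \cite{LdP}. Each component has a division algebra of rational functions and a generic module, much as in \cite{CB}. We show that $\theta$ is tame precisely when all these division algebras are fields of transcendence degree at most one. Unlike \cite{vG}, we need the residue field to be algebraically closed, notably in order to apply Tsen's theorem.

\subsection{The cDV case}

Let $R$ be a complete local cDV singularity over $\C$, let $\MM R$ be the set of basic maximal modifying modules, and write $\Lambda_M=\End_R(M)$. For $M\in\MM R$ the silting fan of $\Lambda_M$ consists of the origin and the parameters of nonzero rank.

\begin{introthm}[Theorem \ref{thm:cdv}]\label{intro:cdv}
Let $R$ be any cDV singularity, $M\in\MM R$ and $\theta\in\K_0(\proj\Lambda_M)_\R$.
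\begin{enumerate}
\item If $\rk\theta\neq0$, then $\cS_\theta\simeq\fl\Lambda_N/(e)$ for some $N\in\MM R$ and an idempotent $e$.
\item If $\rk\theta=0$, then there is a crepant partial resolution $Y\to\Spec R$ such that
\[
  \cS_\theta\simeq\bigoplus_{y\in Y\text{ closed}}\fl\Lambda_y,
\]
where $\Lambda_y$ is a noncommutative minimal model of $\widehat\cO_{Y,y}$.
\end{enumerate}
\end{introthm}

This removes both hypotheses of \cite[Theorem 3.8]{vG}, namely that $R$ is isolated and that $\theta$ lies in the fan. Part (1) is a quick consequence of \eqref{eq:vG} and a theorem of Iyama--Wemyss. For flopping contractions, the description by partial contractions in part (2) is due to Shimpi \cite{Shimpi}. Here divisors may be contracted and $M$ is arbitrary. Theorem \ref{intro:main} also gives a converse.

\begin{introthm}[Theorem \ref{thm:converse}]
Let $\Lambda$ be a noncommutative crepant resolution of a complete local normal Gorenstein threefold singularity $R$ over $\C$. Then $R$ is cDV if and only if $\Lambda$ has no wild parameter.
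\end{introthm}

\section{Stability and general 2-term complexes}\label{sec:general}

Throughout this section $(R,\m)$ is a complete local Noetherian commutative ring with algebraically closed residue field $\kappa$, and $\Lambda$ is a module finite $R$-algebra with $n$ simple modules and closed fibre $A=\Lambda/\m\Lambda$. Modules are right modules. For any $R$-algebra $\Gamma$ we let $\fl\Gamma$ denote the $\Gamma$-modules which have finite length over $R$.

\subsection{Reduction to the closed fibre}

The length of $\Hom(P,N)$ defines a perfect pairing between $\K_0(\proj\Lambda)$ and $\K_0(\fl\Lambda)$, which we write as $\theta(N)$. For a real parameter $\theta$ put
\begin{align*}
  \oT_\theta&=\{N\mid\theta\geq0\text{ on all quotients}\},&
  \cT_\theta&=\{N\mid\theta>0\text{ on nonzero quotients}\},\\
  \oF_\theta&=\{N\mid\theta\leq0\text{ on all submodules}\},&
  \cF_\theta&=\{N\mid\theta<0\text{ on nonzero submodules}\},
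\end{align*}
so that $\cS_\theta=\oT_\theta\cap\oF_\theta$. By \cite[\S3.1]{BKT} both $(\cT_\theta,\oF_\theta)$ and $(\oT_\theta,\cF_\theta)$ are torsion pairs, with $\oT_\theta=\cT_\theta*\cS_\theta$ and $\oF_\theta=\cS_\theta*\cF_\theta$. Let $tN$ denote the largest submodule of $N$ in $\cT_\theta$.

A \emph{2-term complex} is a complex $U=(u\colon P^{-1}\to P^0)$ of finitely generated projectives. For a module $N$, the kernel and cokernel of $\Hom(u,N)$ are $\Hom(U,N)$ and $\Hom(U,N[1])$. Hence
\begin{gather*}
  [U](N)=\length\Hom(U,N)-\length\Hom(U,N[1]),\\
  \Hom(U,N)=\Hom(\HH^0U,N),\qquad\Hom(U,U'[1])=\Hom(U,(\HH^0U')[1]).
\end{gather*}
Vanishing of the kernel passes to submodules, and vanishing of the cokernel passes to quotients. So if $[U]=\theta$, then
\begin{equation}\label{eq:detect}
  \Hom(U,N)=0\ \Rightarrow\ N\in\oF_\theta,\qquad
  \Hom(U,N[1])=0\ \Rightarrow\ N\in\oT_\theta.
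\end{equation}
Write $U^\perp$ for the finite length modules on which both groups vanish. This is the category $\fl\Lambda_U$, where $\Lambda_U$ is the universal localisation at $u$ \cite{Sch}. When $[U]=\theta$ it is a Serre subcategory of $\cS_\theta$.

The algebras $\Lambda$ and $A$ have the same stable modules and the same silting fan \cite[Propositions 2.4, 2.11]{vG}. Every 2-term complex $\overline U$ over $A$ lifts to a 2-term complex $U$ over $\Lambda$, and
\[
  \Hom(U,U'[1])\otimes_R\kappa=\Hom(\overline U,\overline U{}'[1]),\qquad\Lambda_U/\m\Lambda_U=A_{\overline U}.
\]
By Nakayama's lemma $\Lambda$ and $A$ also have the same tame parameters. We therefore work with $A$-modules until \S\ref{ssec:main}, and fix $\theta\in\K_0(\proj A)$.

King's moduli space $\cM(\alpha)$ of $\theta$-semistable $A$-modules of class $\alpha$ is the projective spectrum of a ring of semi-invariants \cite{King}. It is projective over $\kappa$, its points are the direct sums of stable modules, and it contains $\cM^s(\alpha)$ as an open subset. We use two consequences of this construction.
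\begin{itemize}
\item[(M1)] If $[U]=\theta$, then the points of $\cM(\alpha)$ lying in $U^\perp$ form an affine open subset, since they are those where the semi-invariant $\det\Hom(u,-)$ is nonzero.
\item[(M2)] If $\theta=\sum_jb_j[P_j]$ and $\cX$ is a family of semistable modules of class $\alpha$, then a positive power of $\bigotimes_j\det\Hom(P_j,\cX)^{\otimes b_j}$ is pulled back from $\cM(\alpha)$.
\end{itemize}

\subsection{Localisations at a tame parameter}

If $\theta$ is tame, then by \eqref{eq:detect} there is a 2-term complex $U$ of class $\theta$ with $\HH^0U\in\oT_\theta$. Any such complex has a small localisation.

\begin{prop}\label{prop:GK}
Let $U$ be a 2-term complex of class $\theta$ with $\HH^0U\in\oT_\theta$. Then:
\begin{enumerate}
\item only finitely many $\theta$-stable modules lie outside $U^\perp$;
\item $A_U$ is finitely generated, of Gelfand--Kirillov dimension at most one;
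\item the $\theta$-stable modules have bounded length, and $\dim\cM^s(\alpha)\leq1$ for all $\alpha$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) A stable module outside $U^\perp$ receives a nonzero map from $\HH^0U$. It is therefore a stable factor of the semistable module $\HH^0U/t\HH^0U$.

(2) Write $P^j=\epsilon_jA^s$ with idempotent matrices $\epsilon_j$, and view $\Hom(P^j,N)=N^s\epsilon_j$ as row vectors. Then $A_U$ is generated by the image of $A$ and the entries of a matrix $v=\epsilon_{-1}v\epsilon_0$ with $uv=\epsilon_0$ and $vu=\epsilon_{-1}$. Define $A$-submodules of $A_U$ by letting $N_0$ be the image of $A$ and
\[
  N_{j+1}=N_j+\textstyle\sum_{a,b}N_jv_{ab}A.
\]
Every product of $j$ generators lies in $N_j$, so it suffices to bound $\dim N_j$ linearly.

For $x\in\Hom(P^{-1},N_j)$, the map $xv\colon P^0\to N_{j+1}$ satisfies $(xv)u=x$ and so induces a map $\HH^0U\to N_{j+1}/N_j$. These maps are jointly surjective. They depend linearly on $x$, and vanish for $x\in\Hom(P^0,N_j)u$. Hence $N_{j+1}/N_j$ is a quotient of $(\HH^0U)^{\oplus h_j}$, where $h_j=\dim\Hom(U,N_j[1])$. In particular $\theta(N_{j+1})\geq\theta(N_j)$. As $u$ is invertible over $A_U$ we have $\Hom(U,N_j)=0$, so $h_j=-\theta(N_j)$. Thus $h_j$ does not increase with $j$, and
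\[
  \dim N_j\leq\dim A+j\,h_0\dim\HH^0U.
\]

(3) By Small--Stafford--Warfield \cite{SSW}, a finitely generated algebra of Gelfand--Kirillov dimension at most one has nilpotent prime radical, and the quotient by this radical is finite over its centre $Z$. The ring $Z$ is then finitely generated of Krull dimension at most one. So the simple $A_U$-modules have bounded dimension, and the central character gives a morphism with finite fibres from the reduced variety $\cM^s(\alpha)\cap U^\perp$ to $\Spec Z$. Now use (1).
\end{proof}

\subsection{The division algebras of a stability condition}

Let $\theta$ be an arbitrary integral parameter. Tilting \cite{HRS} produces a heart
\[
  \cC=\oF_\theta*\cT_\theta[-1]=\cS_\theta*\cF_\theta*\cT_\theta[-1]\ \subset\ \Db(\mod A),
\]
in which a module $N$ has cohomology objects $\cH^{-1}N=(tN)[-1]$ and $\cH^0N=N/tN$. In particular $\cH^0\colon\mod A\to\cC$ is right exact. The additive function $-\theta$ is nonnegative on $\cC$ and vanishes exactly on $\cS_\theta$. So $\cS_\theta$ is a Serre subcategory of $\cC$, and we can form the quotient
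\[
  \cQ=\cC/\cS_\theta.
\]
Each object of $\cC$ has a largest subobject in $\cS_\theta$, which we call its torsion part.

\begin{prop}\label{prop:cone}
The category $\cQ$ has finite length and finitely many simple objects $Q_1,\ldots,Q_r$. Define $\theta_i\in\K_0(\proj A)$ by letting $-\theta_i(X)$ be the multiplicity of $Q_i$ in $X\in\cC$. Then:
\begin{enumerate}
\item the $\theta_i$ are part of a basis, and $\theta=\sum_ia_i\theta_i$ with positive integers $a_i$;
\item the classes of the $\theta$-stable modules generate $\bigcap_i\ker\theta_i$;
\item $\cS_\eta=\cS_\theta$ for all $\eta\in\sum_i\R_{>0}\theta_i$.
\end{enumerate}
\end{prop}
\begin{proof}
The function $-\theta$ descends to $\cQ$ and is a positive integer on nonzero objects, so $\cQ$ has finite length. Hence $\K_0(\cQ)$ is free on the simple objects. It is also the quotient of $\K_0(\cC)=\K_0(\mod A)\simeq\Z^n$ by the classes of semistable modules. This gives finiteness of $r$ as well as (1) and (2), with $a_i=-\theta(Q_i)$.

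A parameter $\eta$ as in (3) vanishes on $\cS_\theta$, is positive on nonzero objects of $\cT_\theta$, and is negative on nonzero objects of $\cF_\theta$. So $\eta\leq0$ on $\oF_\theta$, which gives $\cS_\theta\subset\cS_\eta$. Conversely, an $\eta$-semistable module has no nonzero submodule in $\cT_\theta$ and no nonzero quotient in $\cF_\theta$, so it lies in $\cS_\theta$.
\end{proof}

Put $D_i=\End_\cQ(Q_i)$, a division algebra over $\kappa$. A \emph{line} of type $i$ is a torsion free object of $\cC$ which is isomorphic to $Q_i$ in $\cQ$. Lines of each type exist, and every line lies in $\cF_\theta$ or in $\cT_\theta[-1]$. A nonzero map between lines is invertible in $\cQ$, so in $\cC$ it is a monomorphism whose cokernel is a semistable module. These cokernels give many points of moduli spaces.

\begin{lemma}\label{lem:moduli}
If $L',L''$ are lines with $\Hom(L',L'')\neq0$, then
\[
  \dim\cM([L'']-[L'])\geq\dim\Hom(L',L'')-1.
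\]
\end{lemma}
\begin{proof}
Let $\PP$ be the projective space of one-dimensional subspaces of $\Hom(L',L'')$. We may assume $\dim\PP>0$. Replace $L'$ by a projective resolution and lift a basis of $\Hom(L',L'')$ to chain maps. This gives a map
\[
  L'\otimes\cO_\PP(-1)\to L''\otimes\cO_\PP
\]
of bounded above complexes of vector bundles with an $A$-action. Each closed fibre of its cone has cohomology only in degree zero, where it is a semistable module. The cone is therefore quasi-isomorphic to a family $\cX$ of semistable modules.

For $P\in\proj A$ we have $\det\Hom(P,\cX)\simeq\cO_\PP([P](L'))$. So the line bundle in (M2) is $\cO_\PP(\theta(L'))$, and $\theta(L')\neq0$. Hence $\PP\to\cM([L'']-[L'])$ contracts no curve, and is finite.
\end{proof}

Fix a line $L$ and let $D=\End_\cQ(L)$. For lines $L'\subset L\subset L''$ the inclusions identify $\Hom(L',L'')$ with a subspace of $D$, which grows when $L'$ shrinks or $L''$ grows. The next lemma bounds the cost of multiplication. Here $|\cdot|$ denotes length over $A$.

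\begin{lemma}\label{lem:cost}
For each finite set $V\subset D$ there is $c\geq1$ such that the following hold for all $v\in V$ and all lines $L'\subset L\subset L''$.
\begin{enumerate}
\item If $w\in\Hom(L',L)$, then $vw\in\Hom(L'_1,L)$ for a line $L'_1\subset L'$ with $|L'/L'_1|\leq c$.
\item If $w\in\Hom(L,L'')$, then $wv\in\Hom(L,L''_1)$ for a line $L''_1\supset L''$ with $|L''_1/L''|\leq c$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $L$ is torsion free, the definition of a Serre quotient provides a line $L_0\subset L$ with $V\subset\Hom(L_0,L)$. Take $c\geq|L/L_0|$. For (1), let $L'_1$ be the kernel of $L'\xrightarrow{w}L\to L/L_0$. For (2), push out the inclusion $L_0\subset L$ along $wv\colon L_0\to L''$. The result is an extension of $L/L_0$ by $L''$, and we let $L_1''$ be its quotient by its torsion part.
\end{proof}

\subsection{Large division algebras}

Call a division algebra over $\kappa$ \emph{small} if it is a field of transcendence degree at most one, and \emph{large} otherwise. Since $\kappa$ is algebraically closed, every element outside $\kappa$ is transcendental.

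\begin{lemma}\label{lem:division}
Let $D$ be large. There exist $y\in D\setminus\kappa$, a finite set $V\subset D$, and an infinite sequence $1=w_1,w_2,\ldots$ in $D$ which is left linearly independent over $\kappa(y)$, such that each $w_j$ with $j>1$ equals $vw_i$ for some $v\in V$ and $i<j$.
\end{lemma}
\begin{proof}
If $D$ is commutative, choose algebraically independent $y,z$ and use the powers of $z$. Otherwise choose $y,z$ which do not commute, and put $K=\kappa(y)$. If the powers of $zyz^{-1}$ are left independent over $K$, use these.

If they are not, there is a nontrivial relation $\sum_ic_izy^i=0$ with $c_i\in K$. The left $K$-space $E=\sum_{i\geq0}Kzy^i$ is then finite dimensional. Right multiplication by a nonzero polynomial in $y$ is an injective $K$-linear endomorphism of $E$, hence bijective, so $EK=E$. Let $V$ be a left $K$-basis of $E$. Then $VK\subset KV$, where $KV$ denotes the left span.

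Start with $w_1=1$, and keep adding an element $vw_i$ which lies outside the left $K$-span $W$ of the elements already chosen. We claim that this never stops. If it does, then
\[
  VW\subset\textstyle\sum_iVKw_i\subset\sum_iKVw_i\subset W.
\]
So $W$ is stable under left multiplication by $K$ and by $z$, and contains the subring $D'$ which they generate. Thus $D'$ is a domain of finite left dimension over $K$, hence a division ring. Right multiplication embeds its opposite in a matrix ring over $K$, so $D'$ satisfies a polynomial identity. By Kaplansky's theorem it is finite over its centre. This centre is algebraic over $K$, so it has transcendence degree at most one over $\kappa$. By Tsen's theorem $D'$ is commutative, contradicting the choice of $y$ and $z$.
\end{proof}

\begin{prop}\label{prop:wild}
If some $D_i$ is large, then there is $\varepsilon>0$ with $\dim\cM^s(\alpha)\geq\varepsilon|\alpha|^2$ for infinitely many $\alpha$.
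\end{prop}
\begin{proof}
Let $L$ be a line of type $i$. Take $y,V,w_j$ from Lemma \ref{lem:division}, and let $c$ be the constant of Lemma \ref{lem:cost} for $V\cup\{y\}$. For each $d$, repeated use of that lemma gives lines $L'\subset L\subset L''$ with $|L/L'|,|L''/L|\leq cd$ and
\[
  w_1,\ldots,w_d\in\Hom(L',L),\qquad 1,y,\ldots,y^{d-1}\in\Hom(L,L'').
\]
The $d^2$ products $y^kw_j\in\Hom(L',L'')$ are linearly independent over $\kappa$. By Lemma \ref{lem:moduli} there is a class $\alpha_d$ with $|\alpha_d|\leq2cd$ and $\dim\cM(\alpha_d)\geq d^2-1$.

Put $\varepsilon=1/(8c^2)$. If the assertion fails, there is a constant $b$ with $\dim\cM^s(\beta)\leq\varepsilon|\beta|^2+b$ for all $\beta$. The space $\cM(\alpha_d)$ is covered by the images of the finitely many products $\prod_j\cM^s(\beta_j)$ with $\sum_j\beta_j=\alpha_d$. Hence $d^2-1\leq d^2/2+2bcd$, which is false for large $d$.
\end{proof}

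\subsection{Small division algebras}

In this subsection we assume that every $D_i$ is small, and construct the 2-term complexes needed for Proposition \ref{prop:GK}.

The contravariant functor $N\mapsto\Hom_\cQ(\cH^0N,Q_i)$ on $\mod A$ is left exact. It is therefore isomorphic to $\Hom_A(-,G_i)$, where
\[
  G_i=\Hom_\cQ(\cH^0A,Q_i)
\]
is a $D_i$-$A$-bimodule of finite dimension over $D_i$. As $\cH^0N$ vanishes in $\cQ$ exactly when $N\in\oT_\theta$, we obtain
\begin{equation}\label{eq:generic}
  N\in\oT_\theta\quad\Longleftrightarrow\quad\Hom_A(N,G_i)=0\ \text{ for all }i.
\end{equation}
In particular, every finitely generated $A$-submodule of $G_i$ lies in $\cF_\theta$.

\begin{lemma}\label{lem:fg}
Each field $D_i$ is finitely generated over $\kappa$.
\end{lemma}
\begin{proof}
Write $D=D_i$ and $G=G_i$, and assume $D\neq\kappa$. Let $L$ be a line of type $i$. By Lemma \ref{lem:cost}(2), $D$ is the directed union of the spaces $\Hom(L,L'')$ over the lines $L''\supset L$. Since $D$ is infinite dimensional, Lemma \ref{lem:moduli} shows that $|L''/L|$ is unbounded. Length extends to a linear form on $\K_0(\mod A)$ which is negative on lines in $\cT_\theta[-1]$. After enlarging $L$ we may therefore assume that $L$ is a module in $\cF_\theta$, and then so is every $L''\supset L$.

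Choose a $D$-basis of $G$. Let $D'\subset D$ be the finitely generated extension of $\kappa$ generated by the matrix coefficients of the $A$-action, and let $G'$ be the $D'$-span of the basis. Then
\[
  D\otimes_{D'}\Hom_A(L'',G')=\Hom_A(L'',G)=\Hom_\cQ(L'',L)=D,
\]
so $\Hom_A(L'',G')$ is a one-dimensional $D'$-subspace of $D$. Restricting along $L\subset L''$ shows that this subspace $D'\phi$ does not depend on $L''$. Any $x\in D$ is a map $L\to L''$ for some $L''$, and restricting along $x$ gives $\phi x\in D'\phi$. Hence $D=D'$.
\end{proof}

\begin{lemma}\label{lem:fibre}
For each $\eta\in\sum_i\N\theta_i$ there are a field $\Omega\supset\kappa$ and an exact $\kappa$-linear functor $F\colon\cQ\to\mod\Omega$ with $\dim F(X)=-\eta(X)$.
\end{lemma}
\begin{proof}
By extending scalars and taking direct sums we reduce to $\eta=\theta_i$. Let $I$ be the injective hull of $Q_i$ in the ind-completion of $\cQ$, with socle series $Q_i=I_1\subset I_2\subset\cdots$. Then $\End(I)$ is the inverse limit of the rings $\End(I_j)$. The restriction maps are surjective because $I$ is injective. Their kernels have square zero, since an endomorphism of $I_{j+1}$ which kills $I_j$ has image in $I_1$.

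By Lemma \ref{lem:fg}, $D_i$ is either $\kappa$ or the function field of a smooth affine curve $C$. In the second case $D_i\otimes_\kappa D_i$ is a localisation of the Dedekind domain $D_i\otimes_\kappa\cO(C)$. So the second Hochschild cohomology of $D_i$ vanishes with all coefficients, and $\kappa$-algebra maps out of $D_i$ lift along square zero extensions. The identification $D_i=\End(I_1)$ therefore lifts to a map $D_i\to\End(I)$.

Now $\Hom(-,I)$ is an exact functor to $D_i$-vector spaces, and its dimension is the multiplicity of $Q_i$. Let $F$ be its $D_i$-linear dual.
\end{proof}

Call a 2-term complex $U$ \emph{flat} if $\Hom(U,\cF_\theta)=0$ and $\Hom(U,\cT_\theta[1])=0$. The first condition says that $\HH^0U\in\oT_\theta$. Below, a statement holds for general $U$ if it holds on a dense open subset.

\begin{prop}\label{prop:flat}
Let $\eta\in\sum_i\N\theta_i$. There are projectives with $\eta=[P^0]-[P^{-1}]$ such that the space $H_\eta=\Hom_A(P^{-1},P^0)$ of 2-term complexes has the following properties.
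\begin{enumerate}
\item Given $N\in\oF_\theta$, a general $U\in H_\eta$ has $\Hom(U,N)=0$. Given $N\in\oT_\theta$, a general $U\in H_\eta$ has $\Hom(U,N[1])=0$.
\item A general $U\in H_\eta$ is flat.
\end{enumerate}
In particular $\theta$ is tame.
\end{prop}
\begin{proof}
(1) Take $F$ from Lemma \ref{lem:fibre}. The functor $F\cH^0$ is right exact, so it has the form $-\otimes_AW$ for a finite dimensional left module $W$ over $A_\Omega=A\otimes_\kappa\Omega$. Applying $\Hom(-,A_\Omega)$ to a minimal projective presentation of $W$ gives a 2-term complex $\widetilde U$ over $A_\Omega$ with
\begin{equation}\label{eq:Utilde}
  \Hom(\widetilde U,N_\Omega[1])=N\otimes_AW=F\cH^0N.
\end{equation}
Let $S$ be a simple module, with projective cover $P\to S$ and kernel $S'$. By minimality,
\[
  \Hom(\widetilde U,S_\Omega)=\Tor_1^A(S,W)=\ker(F\cH^0S'\to F\cH^0P),
\]
which is a quotient of $F\cH^{-1}S$. Hence
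\[
  [\widetilde U](S)\leq\dim F\cH^{-1}S-\dim F\cH^0S=\eta(S).
\]
Adding a projective in degree zero, which does not affect \eqref{eq:Utilde}, we can thus arrange that $[\widetilde U]=\eta$. Then for every $N$
\[
  \dim\Hom(\widetilde U,N_\Omega[1])=-\eta(N/tN),\qquad\dim\Hom(\widetilde U,N_\Omega)=\eta(tN).
\]
The first number is zero for $N\in\oT_\theta$, and the second for $N\in\oF_\theta$. The terms of $\widetilde U$ are extended from projective $A$-modules $P^{-1},P^0$, so $\widetilde U$ is an $\Omega$-point of $H_\eta$. The open conditions in (1) are therefore nonempty.

(2) The universal 2-term complex over $H=H_\eta$ induces a map
\[
  \Hom_A(P^0,G_i)\otimes_\kappa\kappa[H]\to\Hom_A(P^{-1},G_i)\otimes_\kappa\kappa[H]
\]
of finite free modules over the domain $D_i\otimes_\kappa\kappa[H]$. It is injective by (1), because $G_i$ is a directed union of modules in $\cF_\theta$. So a minor of full size is a nonzero polynomial with coefficients in $D_i$, and this polynomial is nonzero at a general $\kappa$-point of $H$. By \eqref{eq:generic}, a general $U\in H_\eta$ has $\HH^0U\in\oT_\theta$.

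Applying this to $\eta=\theta$, fix $U'$ of class $\theta$ with $\HH^0U'\in\oT_\theta$. By (1) a general $U\in H_\eta$ has $\Hom(U,U'[1])=0$. For $\eta=\theta$ this says that $\theta$ is tame. Finally let $N_U=\ker(\nu P^{-1}\to\nu P^0)$, where $\nu$ is the Nakayama functor, so that $\Hom(U,N[1])$ is dual to $\Hom(N,N_U)$. Taking $N=\HH^0U'$ gives $\Hom(U',N_U)=0$, so $N_U\in\oF_\theta$ by \eqref{eq:detect}. Hence $\Hom(U,N[1])=0$ for all $N\in\cT_\theta$.
\end{proof}

Proposition \ref{prop:GK} now shows that $\bigsqcup_\alpha\cM^s(\alpha)$ has finitely many irreducible components, each of dimension at most one. The flat complexes of class $\theta_i$ control the curves among them.

\begin{prop}\label{prop:curves}
The space $\bigsqcup_\alpha\cM^s(\alpha)$ has at most $r$ irreducible components of dimension one, and each of them is rational.
\end{prop}
\begin{proof}
Every stable module is a simple object of $\cC$ and receives a nonzero map from $\cH^0A$. By induction on length in $\cQ$, the object $\cH^0A$ has a finite filtration by lines and semistable modules. Finitely many lines of type $i$ contain a common line $L_i$, and a surjection from one of them onto a stable module $S$ stays nonzero on $L_i$ unless $S$ is a factor of the quotient. So there are lines $L_1,\ldots,L_r$ of types $1,\ldots,r$ and a finite set $\Sigma$ such that each stable module outside $\Sigma$ is a quotient of some $L_j$.

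We claim that if $U$ is flat of class $\theta_i$, then at most one stable module lies outside $\Sigma\cup U^\perp$. Indeed, flatness gives $\Hom(U,\cC[2])=0$, so $F_U=\Hom(U,-[1])$ is right exact on $\cC$. It also gives $\Hom(U,L_j[k])=0$ for $k\neq1$, so $\dim F_U(L_j)=-\theta_i(L_j)$ is one for $j=i$ and zero otherwise. A stable module $S\notin\Sigma\cup U^\perp$ has $F_U(S)\neq0$, because $\theta_i(S)=0$. It must therefore be a quotient of $L_i$. Two different such modules would give a surjection $L_i\to S\oplus S'$, contradicting $\dim F_U(L_i)=1$.

Shrink the one-dimensional components so that they are pairwise disjoint and avoid $\Sigma$. Let $C$ be one of them, with closure $\overline C\subset\cM(\alpha)$. For general $U_i\in H_{\theta_i}$, the finitely many points of $\overline C\setminus C$ lie in every $U_i^\perp$, by Proposition \ref{prop:flat}(1). An affine open set contains no complete curve, so (M1) applied to $\bigoplus_iU_i^{\oplus a_i}$ shows that $C\not\subset U_i^\perp$ for some $i$. This is a constructible condition on $U_i$. Hence there is an index $i$ such that $C\not\subset U^\perp$ for general $U\in H_{\theta_i}$. By the claim, different curves have different indices, so there are at most $r$ of them.

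By the claim again, the variety of pairs $(U,S)$ with $S\in C$ and $S\notin U^\perp$ maps bijectively to $H_{\theta_i}$ over a dense open subset. The function field of its dominating component is thus purely inseparable over $\kappa(H_{\theta_i})$. This component also dominates $C$, since a fixed stable module lies in $U^\perp$ for general $U$. So $\kappa(C)^q\subset\kappa(H_{\theta_i})$ for some power $q$ of the characteristic exponent, and $C$ is rational by L\"uroth's theorem.
\end{proof}

\subsection{The trichotomy}\label{ssec:main}

We return to the algebra $\Lambda$ and assemble the results above.

\begin{theorem}\label{thm:main}
Let $\theta\in\K_0(\proj\Lambda)$.
\begin{enumerate}
\item There are finitely many $\theta$-stable modules if and only if $\theta\in\SFan\Lambda$.
\item If $\theta$ is tame, then $\bigsqcup_\alpha\cM^s(\alpha)$ is a union of at most $n-1$ rational curves and finitely many points. Every $\theta$-semistable module lies in a Serre subcategory $\fl\Lambda_U\subset\cS_\theta$ which omits only finitely many stable modules, where $U$ has class $\theta$ and $\Lambda_U/\m\Lambda_U$ has Gelfand--Kirillov dimension at most one.
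\item If $\theta$ is wild, then there is $\varepsilon>0$ with $\dim\cM^s(\alpha)\geq\varepsilon|\alpha|^2$ for infinitely many $\alpha$.
\end{enumerate}
\end{theorem}
\begin{proof}
If all $D_i$ are small, then $\theta$ is tame by Proposition \ref{prop:flat}. If some $D_i$ is large, then Propositions \ref{prop:wild} and \ref{prop:GK}(3) show that $\theta$ is not tame. So $\theta$ is wild exactly when some $D_i$ is large, and (3) is Proposition \ref{prop:wild}.

(2) The first statement is Proposition \ref{prop:curves}, because $r\leq n-1$ by Proposition \ref{prop:cone}(2) as soon as a stable module exists. Given $N\in\cS_\theta$, Proposition \ref{prop:flat} provides a flat $\overline U\in H_\theta$ such that $\overline U{}^\perp$ contains the stable factors of $N$. For a lift $U$ of $\overline U$ we then have $N\in U^\perp=\fl\Lambda_U$, and Proposition \ref{prop:GK} gives the remaining claims.

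(1) One direction is \cite[Proposition 2.14]{vG}. Suppose conversely that there are finitely many stable modules. Then all $D_i$ are small, and there is a flat $\overline U\in H_\theta$ such that $\overline U{}^\perp$ contains every stable module. On $\mod A$ the functor $\Hom(\overline U,-[1])$ vanishes on $\cT_\theta*\cS_\theta=\oT_\theta$, which contains $\HH^0\overline U$. So $\overline U$ is presilting, and $\theta\in\SFan A=\SFan\Lambda$.
\end{proof}

\begin{rem}
In case (3) the dimension of $\Ext^1(S,S)$ is unbounded on stable modules. It is bounded on the simple objects of $\fl\Gamma$ whenever $\Gamma$ is a finitely generated $R$-algebra such that $\Gamma/\m\Gamma$ satisfies a polynomial identity. So no description as in (2) exists at a wild parameter, even up to abstract equivalence. The theorem also shows that tameness of $\theta$ depends only on the ray through $\theta$, and that every parameter is tame if and only if all moduli spaces of stable modules have dimension at most one.
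\end{rem}

\begin{rem}
Rational parameters can be rescaled to integral ones, but the theorem does not extend to all real ones. For the 3-Kronecker quiver, a parameter of irrational slope outside the silting fan has $\cS_\theta=0$. On the other hand, any finite set of modules which are stable for a real parameter is also stable for an integral one, since this imposes finitely many rational linear equations and strict inequalities.
\end{rem}

\section{Compound Du Val singularities}\label{sec:cdv}

Let $R$ be a complete local cDV singularity over $\C$, where regular points are allowed, and let $\Lambda=\Lambda_M$ for $M=\bigoplus_iM_i\in\MM R$. We first attach a geometric minimal model to each parameter of rank zero. Contracting curves on it then gives the semistable category. We close with the converse and an example.

\subsection{A minimal model for each parameter}

The rank of a parameter is defined by $\rk[\Hom_R(M,M_i)]=\rk M_i$. It is given by pairing with the class $\delta=(\rk M_i)_i\in\K_0(\fl\Lambda)$. We use the following known results.
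\begin{itemize}
\item[(a)] We have $\SFan\Lambda=\{\rk\neq0\}\cup\{0\}$, and every 2-term silting complex is tilting. The chambers are cut out by the hyperplanes $(\alpha+j\delta)^\perp$, where $j\in\Z$ and $\alpha$ runs over a finite set $\Delta\subset\K_0(\fl\Lambda)\setminus\R\delta$ of restricted roots. See \cite[Proposition 3.4, Remark 3.6]{vG}, which rests on \cite{IWTits}.
\item[(b)] For $N\in\MM R$ the module $\Hom_R(M,N)$ is tilting \cite[Theorem 4.17]{IW}. A basic algebra derived equivalent to $\Lambda$ is isomorphic to $\Lambda_N$ for some $N\in\MM R$ \cite[Theorem 4.8(2)]{IW}. For the endomorphism algebra of a tilting complex we may take this isomorphism to be $R$-linear, after twisting $N$ by an automorphism of the centre $R$.
\item[(c)] A minimal model $X\to\Spec R$ has fibres of dimension at most one. If $C_j$ are the reduced curves in its closed fibre, then $X$ has a globally generated tilting bundle $\cW=\cO_X\oplus\bigoplus_i\cW_i$, where $\cW_i$ has degree one on $C_i$ and degree zero on the other curves. Modules over $\End(\cW)$ correspond to complexes with cohomology sheaves in degrees $-1$ and $0$ \cite[\S3]{VdB}.
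\item[(d)] If $N=R\oplus\bigoplus_iN_i\in\MM R$, then $\Lambda_N\simeq\End(\cW)$ for some minimal model, compatibly with the summands. This is the Auslander--McKay correspondence \cite[\S1.4]{Wem}, applied to $N^*$.
\end{itemize}

\begin{prop}\label{prop:model}
Let $\theta\in\K_0(\proj\Lambda)_\R$ have rank zero. There are a minimal model $X$ and a tilting bundle $\cV$ on $X$ with $\End(\cV)\simeq\Lambda$ such that, under the resulting derived equivalence, $\theta(\cO_x)=0$ for all closed points $x$ and $\theta(\cO_{C_j})\leq0$ for all $j$.
\end{prop}
\begin{proof}
The roots in $\Delta$ cut the hyperplane $\{\rk=0\}$ into finitely many open chambers. Choose one, $\sigma$, whose closure contains $\theta$. By (b), applied to a maximal modifying module with summand $R$, there is an integral parameter $\xi$ of rank one. Put $\omega=[\Lambda]/\rk[\Lambda]$. After adding to $\xi$ a large multiple of an integral point of $\sigma$, we may assume that $\xi-\omega\in\sigma$.

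For every $\alpha\in\Delta$, one of the hyperplanes $(\alpha+j\delta)^\perp$ passes through $\xi$. By (a) there is thus a basic 2-term tilting complex $T=\bigoplus_{i=0}^{n-1}T_i$ such that the slice $\{\rk=1\}$ of $\cone T$ coincides with $\xi+\overline\sigma$ near $\xi$. The classes $[T_i]$ form an integral basis and have positive rank. Since $\xi$ is a nonnegative integral combination of them and has rank one, we may number them so that $\xi=[T_0]$. Then $\overline\sigma$ is spanned by the vectors
\[
  \eta_i=[T_i]-\rk[T_i]\cdot[T_0],\qquad i\neq0.
\]

By (b) we have $\End(T)\simeq\Lambda_N$, and comparing the ranks of $\End(T_i)$ and $\End_R(N_i)$ gives $\rk N_i=\rk[T_i]$. Replacing $N$ by $\Hom_R(N_0,N)$, we may assume $N_0=R$. Now (d) yields a minimal model $X$ and an $R$-linear equivalence $\Db(\mod\Lambda)\simeq\Db(\coh X)$ which sends $T_0$ to $\cO_X$ and $T_i$ to $\cW_i$. Under it $[\cO_x]=\delta$, while $\eta_i(\cO_{C_j})$ is $-1$ for $i=j$ and zero otherwise. So every element of $\overline\sigma$, in particular $\theta$, vanishes on points and is nonpositive on sheaves supported on the closed fibre.

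It remains to show that the perfect complex $\cV$ corresponding to $\Lambda$ is a vector bundle, or equivalently that each $\cO_x$ corresponds to a $\Lambda$-module. The object $\cO_x$ lies in the heart $\fl\End(T)$, which is a tilt of $\fl\Lambda$ by \cite[Lemma 2.12]{vG}. So this heart contains an exact sequence
\[
  0\to B[1]\to\cO_x\to B'\to0,\qquad B,B'\in\fl\Lambda.
\]
By the last statement of (c) and the long exact sequence of cohomology sheaves, $B[1]$ is a sheaf on $X$. Therefore
\[
  0\geq(\xi-\omega)(B[1])=\xi(B[1])+\omega(B).
\]
Here $\xi(B[1])\geq0$ because $B[1]\in\fl\End(T)$, and $\omega(B)>0$ unless $B=0$. So $B=0$, as required.
\end{proof}

\subsection{The semistable categories}

\begin{theorem}\label{thm:cdv}
Let $\theta\in\K_0(\proj\Lambda)_\R$.
\begin{enumerate}
\item If $\rk\theta\neq0$, then $\cS_\theta\simeq\fl\Lambda_N/(e)$ for some $N\in\MM R$ and an idempotent $e$.
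\item If $\rk\theta=0$, then there is a projective crepant partial resolution $Y\to\Spec R$ such that
\[
  \cS_\theta\simeq\bigoplus_{y\in Y\text{ closed}}\fl\End_{R_y}(N_y),
\]
where each $R_y=\widehat\cO_{Y,y}$ is cDV and $N_y\in\MM R_y$.
\end{enumerate}
In particular, every integral parameter is tame.
\end{theorem}
\begin{proof}
Part (1) follows from \eqref{eq:vG}, (a) and (b). For (2), take $X$ and $\cV$ from Proposition \ref{prop:model}. The product of the line bundles $\det\cW_j$ with $\theta(\cO_{C_j})<0$ is globally generated. It defines a morphism $\tau\colon X\to Y$ onto a normal projective $R$-scheme, which contracts exactly those $C_j$ with $\theta(\cO_{C_j})=0$. Then $Y$ is crepant over $R$. By \cite[Theorem 1.14]{Reid} a general hyperplane section of $\Spec R$ pulls back to a surface in $Y$ with Du Val singularities, so each $R_y$ is cDV.

\emph{Passing to $Y$.} The support of $\mathbf R^1\tau_*\sEnd\,\cV$ meets the closed fibre in a finite set, so it is finite over $R$. This sheaf has no global sections by the Leray spectral sequence, as $\HH^1(X,\sEnd\,\cV)=0$ and $\HH^2(Y,-)=0$. Hence it vanishes, and $\cV$ restricts to a tilting bundle over each affine open subset of $Y$. With $\cA=\tau_*\sEnd\,\cV$ we obtain equivalences
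\[
  \Db(\coh X)\xrightarrow{\ \mathbf R\tau_*\sHom(\cV,-)\ }\Db(\coh\cA)\xrightarrow{\ \mathbf R\Gamma\ }\Db(\mod\Lambda).
\]
Let $G$ be a coherent $\cA$-module supported on the closed fibre. The map $\tau$ is an isomorphism near the generic point of each uncontracted $C_j$. There $G$ corresponds to a sheaf on $X$, of generic length $\ell_j$ say, and $\theta(G)=\sum_j\ell_j\,\theta(\cO_{C_j})$ with the sum over the uncontracted curves. Thus
\begin{equation}\label{eq:sign}
  \theta(G)\leq0,\ \text{ with equality if and only if $G$ has finite length.}
\end{equation}

\emph{The semistable modules.} View $E\in\fl\Lambda$ as a complex of $\cA$-modules, with cohomology sheaves $E^i$. Since $\mathbf R\Gamma$ has cohomological dimension at most one, $\HH^0(Y,E^i)=0$ for $i\neq0$ and $\HH^1(Y,E^i)=0$ for $i\neq-1$. Since $\mathbf R\Gamma$ is an equivalence, $E^i=0$ for $i\neq-1,0$, and
\[
  0\to E^{-1}[1]\to E\to E^0\to0
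\]
is exact in $\fl\Lambda$. The sheaf $E^{-1}$ has no sections, so \eqref{eq:sign} gives $\theta(E^{-1}[1])>0$ unless $E^{-1}=0$. A semistable $E$ is therefore a sheaf, and it has finite length by \eqref{eq:sign}. Conversely, a finite length sheaf is a $\Lambda$-module on which $\theta$ vanishes. Its submodules are sheaves, because $E\mapsto E^{-1}$ is left exact, so it is semistable by \eqref{eq:sign}. Hence
\[
  \cS_\theta\simeq\textstyle\bigoplus_y\fl\widehat\cA_y.
\]
For all but finitely many $y$ the map $\tau$ is an isomorphism over $y$, and the only stable module there has class $\delta$. So the stable modules have bounded length, and the final assertion follows from Theorem \ref{thm:main}(3).

\emph{The local algebras.} By flat base change, $\widehat\cA_y$ is the endomorphism algebra of a tilting bundle $\cV_y$ on $X_y=X\times_Y\Spec R_y$. Since $X_y\to\Spec R_y$ is crepant, Grothendieck duality shows that $\widehat\cA_y$ is maximal Cohen--Macaulay. It agrees in codimension one with $\End_{R_y}(N_y)$, where $N_y=\HH^0(\cV_y)^{**}$, so the two algebras are equal. Thus $N_y$ is modifying, and we must show that it is maximal.

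By \cite[Theorem 4.8(1)]{IW}, a modifying module over a cDV singularity is maximal if and only if the singularity category of its endomorphism algebra has no object $Z\neq0$ for which the finite length part of $\Hom(Z,Z[1])$ vanishes. The categories in question are $\Dsg(X)$ for $M$ and $\Dsg(X_y)$ for $N_y$. Both schemes are Gorenstein with isolated singularities. So these categories have finite dimensional morphism spaces, and their idempotent completions are the direct sums of the singularity categories of the completed local rings at the singular points \cite{Orlov}, \cite[Theorem 3.2]{IWsing}. The completed local rings of $X_y$ at closed points occur among those of $X$. Moreover $\Dsg(X)$ is idempotent complete, being the stable category of Cohen--Macaulay modules over the complete order $\Lambda$. Hence $\Dsg(X_y)$ is a full triangulated subcategory of $\Dsg(X)$, and maximality of $M$ implies maximality of $N_y$. Removing repeated summands of $N_y$ finishes the proof.
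\end{proof}

If $\theta$ lies in an open chamber of $\{\rk=0\}$, then $Y=X$ and the stable modules are the points of the $n-1$ curves $C_j$. The bound in Theorem \ref{thm:main}(2) is therefore sharp.

\subsection{A converse}

The next result shows that Theorem \ref{thm:cdv} has no analogue for the noncommutative crepant resolutions of any other Gorenstein threefold singularity.

\begin{theorem}\label{thm:converse}
Let $R$ be a three-dimensional complete local normal Gorenstein $\C$-algebra with residue field $\C$, and let $\Lambda=\End_R(M)$ be a noncommutative crepant resolution. Then $R$ is cDV if and only if every $\theta\in\K_0(\proj\Lambda)$ is tame.
\end{theorem}
\begin{proof}
We may assume that $M$ is basic. It is maximal modifying \cite[Proposition 4.5]{IW}, so one direction follows from Theorem \ref{thm:cdv}.

For the other, note that $\Hom_R(M,R)$ has finite projective dimension and rank one, so the rank vector $\delta$ is primitive. Choose an integral $\theta$ with $\theta(\delta)=0$ and $\theta(\beta)\neq0$ for all $0<\beta<\delta$. By \cite[Theorem 6.3.1]{VdBNCCR}, the moduli space over $\Spec R$ of $\theta$-stable $\Lambda$-modules of class $\delta$ has a component which is a crepant resolution. The closed fibre of this resolution lies in $\cM^s(\delta)$, so it has dimension at most one if $\theta$ is tame. Thus $R$ is canonical and no crepant divisor lies over its closed point. By Reid's criterion \cite[Theorem 5.34]{KM}, such a Gorenstein threefold singularity is cDV.
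\end{proof}

\begin{example}
The non-isolated singularity $R=\C[\![u,v,x,y]\!]/(uv-x^2y)$ has three minimal models. Each is smooth and has two curves in its closed fibre \cite{IWcAn}. Let $\theta\neq0$ have rank zero. If $\theta$ lies in an open chamber, then $\cS_\theta$ is a sum of copies of $\fl\C[\![z_1,z_2,z_3]\!]$, one for each point of the two curves. Otherwise one curve is contracted, and $Y$ has a single singular closed point, whose completed local ring is
\[
  R'=\C[\![u,v,x,y]\!]/(uv-xy)\qquad\text{or}\qquad R'=\C[\![u,v,x,y]\!]/(uv-x^2).
\]
This point contributes the summand $\fl\End_{R'}(R'\oplus(u,x))$, which has two stable modules. The first case is a flopping wall. In the second case $\tau$ contracts a divisor, which cannot happen over an isolated cDV singularity.
\end{example}

\begin{thebibliography}{99}

\bibitem{Asai} S.~Asai, \emph{The wall-chamber structures of the real Grothendieck groups}, Adv. Math. \textbf{381} (2021).

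\bibitem{AI} S.~Asai and O.~Iyama, \emph{Semistable torsion classes and canonical decompositions in Grothendieck groups}, Proc. Lond. Math. Soc. \textbf{129} (2024).

\bibitem{BKT} P.~Baumann, J.~Kamnitzer and P.~Tingley, \emph{Affine Mirkovi\'c--Vilonen polytopes}, Publ. Math. IH\'ES \textbf{120} (2014).

\bibitem{BST} T.~Br\"ustle, D.~Smith and H.~Treffinger, \emph{Wall and chamber structure for finite-dimensional algebras}, Adv. Math. \textbf{354} (2019).

\bibitem{CB} W.~Crawley-Boevey, \emph{Tame algebras and generic modules}, Proc. Lond. Math. Soc. \textbf{63} (1991).

\bibitem{DF} H.~Derksen and J.~Fei, \emph{General presentations of algebras}, Adv. Math. \textbf{278} (2015).

\bibitem{Drozd} Yu.~Drozd, \emph{Tame and wild matrix problems}, in: Representation Theory II, Lecture Notes in Math. \textbf{832}, Springer, 1980.

\bibitem{Fei} J.~Fei, \emph{Tropical $F$-polynomials \& general presentations}, J. Lond. Math. Soc. \textbf{107} (2023).

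\bibitem{vG} O.~van Garderen, \emph{Stability over cDV singularities and other complete local rings}, arXiv:2107.07758.

\bibitem{HRS} D.~Happel, I.~Reiten and S.~Smal\o, \emph{Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. \textbf{120} (1996).

\bibitem{IW} O.~Iyama and M.~Wemyss, \emph{Maximal modifications and Auslander--Reiten duality for non-isolated singularities}, Invent. Math. \textbf{197} (2014).

\bibitem{IWsing} O.~Iyama and M.~Wemyss, \emph{Singular derived categories of $\mathbb Q$-factorial terminalizations and maximal modification algebras}, Adv. Math. \textbf{261} (2014).

\bibitem{IWcAn} O.~Iyama and M.~Wemyss, \emph{Reduction of triangulated categories and maximal modification algebras for $cA_n$ singularities}, J. Reine Angew. Math. \textbf{738} (2018).

\bibitem{IWTits} O.~Iyama and M.~Wemyss, \emph{Tits cone intersections and applications}, preprint.

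\bibitem{King} A.~King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. Oxford \textbf{45} (1994).

\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{LdP} H.~Lenzing and J.~A.~de la Pe\~na, \emph{Concealed-canonical algebras and separating tubular families}, Proc. Lond. Math. Soc. \textbf{78} (1999).

\bibitem{Orlov} D.~Orlov, \emph{Formal completions and idempotent completions of triangulated categories of singularities}, Adv. Math. \textbf{226} (2011).

\bibitem{Pf} C.~Pfeifer, \emph{Remarks on $\tau$-tilted versions of the second Brauer--Thrall conjecture}, Bull. Lond. Math. Soc. \textbf{57} (2025).

\bibitem{Reid} M.~Reid, \emph{Minimal models of canonical 3-folds}, Adv. Stud. Pure Math. \textbf{1} (1983).

\bibitem{Sch} A.~Schofield, \emph{Representations of rings over skew fields}, Cambridge University Press, 1985.

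\bibitem{Shimpi} P.~Shimpi, \emph{Torsion pairs and 3-fold flops}, arXiv:2502.05146.

\bibitem{SSW} L.~Small, J.~T.~Stafford and R.~Warfield, \emph{Affine algebras of Gelfand--Kirillov dimension one are PI}, Math. Proc. Cambridge Philos. Soc. \textbf{97} (1985).

\bibitem{Tom} R.~Tomonaga, \emph{Tilting bundles and modifying modules in relative dimension one}, arXiv:2611.07987.

\bibitem{VdB} M.~Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. \textbf{122} (2004).

\bibitem{VdBNCCR} M.~Van den Bergh, \emph{Non-commutative crepant resolutions}, in: The legacy of Niels Henrik Abel, Springer, 2004.

\bibitem{Wem} M.~Wemyss, \emph{Flops and clusters in the homological minimal model programme}, Invent. Math. \textbf{211} (2018).

\bibitem{Yur} T.~Yurikusa, \emph{Wide subcategories are semistable}, Doc. Math. \textbf{23} (2018).

\end{thebibliography}

\end{document}
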